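\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\B}{\mathrm B}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\haut}{\mathrm{haut}}
\newcommand{\Germ}{\mathrm{Germ}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gl}{\mathrm{gl}_1\mathbb S}
\newcommand{\sus}{\Sigma^\infty}
\newcommand{\susplus}{\Sigma^\infty_+}
\newcommand{\lop}{\Omega^\infty}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\title{The derivatives of the Poincar\'e cobordism category in all dimensions}
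\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classifying space of the cobordism category of $d$-dimensional Poincar\'e complexes over a space $X$, as a functor of $X$. For every $d$, we identify its first Goodwillie derivative with a Thom spectrum over a space of germs of Poincar\'e cobordisms. For every $d\geq2$, we prove that none of its derivatives vanishes, so that it is not $n$-excisive for any $n$. Picot described the first derivative for $d=2$ as a Thom spectrum over $\B\haut_*^+(S^2)$. We show that the corresponding map is not an equivalence for any $d\geq3$, and that the Pontryagin--Thom map is not one either.
\end{abstract}

\section{Introduction}

\subsection{The main character}

For a space $X$, the Poincar\'e cobordism category $\Cob_d^{\mathrm G}(X)$ has $(d-1)$-dimensional Poincar\'e complexes over $X$ as objects. Its morphism spaces are moduli spaces of Poincar\'e cobordisms over $X$, with homotopy equivalences in the role of diffeomorphisms. It was introduced by Picot \cite{Pic}, together with its oriented version $\Cob_d^{\mathrm{SG}}(X)$. We write $\Cob_d$ in statements which hold for both, and then $\haut$ means $\haut^+$ in the oriented case.

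For smooth manifolds, the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW} gives
\[
\B\Cob_d^{\mathrm{(S)O}}(X)\simeq\lop(\Sigma\mathrm{MT(S)O}(d)\otimes\susplus X).
\]
This functor is excisive. Picot studied the Poincar\'e analogue for oriented surfaces. She computed its best excisive approximation in terms of the Thom spectrum $\Th(\nu_{S^2}^{\haut})$ \cite[Theorem A]{Pic}, and showed that the functor is not excisive. Here $\nu_P^{\haut}$ is the fibrewise Spivak fibration on the total space $P_{h\haut(P)}$ of the universal $P$-fibration. Her proof uses that $S^2$ is the only connected oriented surface whose diffeomorphisms and self-equivalences differ in homotopy type. No such comparison is available in higher dimensions.

In this paper we treat all dimensions and all derivatives. Foundations for Poincar\'e cobordism categories in arbitrary dimension are also being developed by Bianchi, Hilman, Kirstein and Kremer; see \cite{BHKK} and the work announced there.

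\subsection{Main Results}

We write $\mathrm P_n$ and $\partial_n$ for Goodwillie's approximations and derivatives at the point. In Definition~\ref{def-germ} we construct a space $\Germ_d$, with a spherical fibration $\nu_d$ of rank $-d$. It is assembled from connected Poincar\'e cobordisms with a marked point, where a cobordism may be enlarged at either end.

\begin{mainthm}\label{thmA}
For every $d\geq0$, there is a natural Pontryagin--Thom map
\[
\alpha(X):\B\Cob_d(X)\longrightarrow\lop(\Sigma\Th(\nu_d)\otimes\susplus X)
\]
which induces an equivalence
\[
\mathrm P_1\B\Cob_d(X)\simeq \B\Cob_d(\star)\times_{\lop\Sigma\Th(\nu_d)}\lop(\Sigma\Th(\nu_d)\otimes\susplus X).
\]
In particular, $\partial_1\B\Cob_d\simeq\Sigma\Th(\nu_d)$.
\end{mainthm}

Proposition~\ref{prop-der} gives a simplicial formula for the higher derivatives. The same formula holds for smooth manifolds, where its value is zero. Our second result says that for Poincar\'e complexes of dimension at least $2$ this cancellation never takes place.

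\begin{mainthm}\label{thmB}
For all $d\geq2$ and all $n\geq1$, the spectrum $\partial_n\B\Cob_d$ is non-zero. Moreover:
\begin{enumerate}
\item for $n\geq2$, the spectrum $\partial_n\B\Cob_2^{\mathrm{SG}}$ is rationally trivial, and its lowest non-zero homotopy group is $\bZ/2$, in degree $4-2n$;
\item for $d\geq3$ and $n\geq3$, a sum of $(n-1)!/2$ copies of $\bS^{2-n}$ is a retract of the underlying spectrum of $\partial_n\B\Cob_d$.
\end{enumerate}
\end{mainthm}

For $d\leq1$, the smooth and Poincar\'e categories agree. We deduce:

\begin{cor}
The functor $\B\Cob_d(-)$ is $n$-excisive for some $n$ if and only if $d\leq1$.
\end{cor}

Each closed connected $d$-dimensional Poincar\'e complex $P$ gives a map $\Th(\nu_P^{\haut})\to\Th(\nu_d)$. Picot's theorem says that this is an equivalence for the oriented $2$-sphere. Its smooth analogue is an equivalence for $S^d$ in every positive dimension, provided one uses the linear action, since $(S^d)_{h\mathrm{SO}(d+1)}\simeq\mathrm{BSO}(d)$. One may therefore ask whether the sphere always suffices. One may also ask whether the theorem of \cite{GMTW} survives at least for $X=\star$. A single obstruction answers both questions.

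\begin{mainthm}\label{thmC}
Let $d\geq3$. There is a map $\lambda:\Th(\nu_d)\to\gl$ to the spectrum of units of $\bS$ such that $\pi_3(\lambda)$ takes the value $\eta^3\neq0$, but vanishes on the images of
\[
\pi_3\Th(\nu_{S^d}^{\haut})\qquad\text{and}\qquad\pi_3\Omega_\emptyset\B\Cob_d(\star).
\]
\end{mainthm}

Together with \cite{GMTW} for $d=1$ and \cite[Theorems A and C]{Pic} for $d=2$, this gives the full range.

\begin{cor}
In the oriented case, for $d\geq1$, the map $\Th(\nu_{S^d}^{\haut})\to\Th(\nu_d)$ is an equivalence if and only if $d\leq2$. The map $\alpha(\star)$ is an equivalence if and only if $d=1$.
\end{cor}

For $d\geq 3$, we do not identify $\Germ_d$ with a previously known space.

\subsection{Outline of the paper}

In Section~\ref{s2}, we differentiate the nerve level by level and settle the case of surfaces. We use that the levels are free commutative monoids, a point of view due to Barkan and Steinebrunner \cite{BS}. Moduli spaces of maps are differentiated in a similar way in \cite{Pic} and by Aumonier \cite{Aum}. Section~\ref{s3} contains the proof of Theorem~\ref{thmA}.

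In Section~\ref{s4}, we construct a family of Poincar\'e complexes in each dimension $d\geq3$. It is a homotopical variant of the barbell diffeomorphisms of Budney and Gabai \cite{BG}, in which a puncture is allowed to travel around itself. In Section~\ref{s5}, we compute the trace of its $A$-theory Euler characteristic. This use of $A$-theory comes from \cite{DWW,BM,RS}, and the formula we find is an analogue of the divergence cocycle of \cite{AT}. Section~\ref{s6} deduces Theorems~\ref{thmB} and~\ref{thmC}.

We work with $\infty$-categories throughout, and $\mathrm D$ denotes the Spanier--Whitehead dual.

\section{A formula for the derivatives of $\B\Cob_d(-)$}\label{s2}

\subsection{Recollections on the cobordism category}

A \emph{chain} of length $k$ is a diagram of finite spaces $W_{ij}$, indexed by the intervals $[i,j]\subset[k]$, with the following properties. We have $W_{il}\simeq W_{ij}\cup_{W_{jj}}W_{jl}$ for $i\leq j\leq l$, and each $(W_{ij},W_{ii}\sqcup W_{jj})$ is a $d$-dimensional Poincar\'e pair in the sense of \cite{Wall}. In the oriented case, we include compatible fundamental classes. We call $|W|=W_{0k}$ the \emph{total space} and the $W_{ii}$ the \emph{walls}.

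Let $N_k(X)$ be the space of chains of length $k$ with a map $|W|\to X$, and let $N_k=N_k(\star)$. Then $N_\bullet(X)$ is the nerve of $\Cob_d(X)$, a subcategory of the category of cospans of spaces over $X$. We take this as the definition; a point-set model is given in \cite[Section 2]{Pic}.

Disjoint union makes $N_\bullet(X)$ a simplicial commutative monoid. A chain decomposes uniquely according to the components of its total space. Hence $N_k(X)$ is free on the subspace of \emph{connected} chains, those for which $|W|$ is connected. The realization of $N_\bullet(X)$ is grouplike, because cylinders provide inverses. Group completion preserves colimits, so
\[
\B\Cob_d(X)\simeq\lop C_d(X),\qquad C_d(X):=\big|[k]\mapsto N_k(X)^{\mathrm{gp}}\big|\in\Sp.
\]
Since $\mathrm P_n$ commutes with $\lop$, the functors $\B\Cob_d$ and $C_d$ have the same derivatives.

Let $P$ be a closed connected Poincar\'e complex of dimension $d$. The chains with empty walls, all of whose components are equivalent to $P$, form a simplicial submonoid $N^P_\bullet(X)$. It is the bar construction of a free commutative monoid, so we get a map
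\begin{equation}\label{eq-FP}
F_P^{\haut}(X):=\susplus\Map(P,X)_{h\haut(P)}\longrightarrow\Sigma^{-1}C_d(X).
\end{equation}

\subsection{Summing over connected chains}

A face of a connected chain need not be connected. We deal with this as follows. Let $\mathcal A$ be a cocomplete category, symmetric monoidal under coproduct. Let $M$ be the free commutative monoid on a space $M^c$, and let $\Phi:M\to\mathcal A$ be symmetric monoidal. We set
\[
\int_M\Phi:=\colim_{M^c}\Phi.
\]
By freeness, maps $\int_M\Phi\to E$ are the same as symmetric monoidal lifts of $\Phi$ to $\mathcal A_{/E}$. This description does not mention $M^c$. It makes $\int$ functorial in pairs consisting of an arbitrary monoid map $f:M\to M'$ and a monoidal transformation $\Phi\Rightarrow\Phi'f$. The construction commutes with colimit-preserving functors $\mathcal A\to\mathcal A'$.

Let $F$ be a contravariant functor from connected finite spaces to spectra. We extend it to all finite spaces by taking the sum over components, and put
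\[
\int_dF:=\Big|[k]\mapsto\int_{W\in N_k}F(|W|)\Big|.
\]
The functor $\int_d$ preserves colimits. In particular, it is exact.

\begin{prop}\label{prop-der}
Let $\Delta\subset K^n$ denote the fat diagonal. For $n\geq1$, there is an equivalence
\[
\partial_nC_d\simeq\int_d\big(K\mapsto\mathrm D(K^n/\Delta)\big).
\]
There is a natural map $\alpha:C_d(X)\to\partial_1C_d\otimes\susplus X$ which induces an equivalence
\[
\mathrm P_1C_d(X)\simeq C_d(\star)\times_{\partial_1C_d}(\partial_1C_d\otimes\susplus X).
\]
\end{prop}

\begin{proof}
Let $F_X(K)=\susplus\Map(K,X)$ for connected $K$. For any chain $W$, the product over the components of the unit maps is a monoidal transformation $\Map(|W|,X)\to\lop F_X(|W|)$. By the universal property above, it induces maps $N_k(X)^{\mathrm{gp}}\to\int_{N_k}F_X(|W|)$, natural in $[k]$ and $X$. They are equivalences, as both sides are the suspension spectrum of the space of connected chains over $X$. Thus $C_d(X)\simeq\int_dF_X$.

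For functors to spectra, $\mathrm P_n$ and $\partial_n$ commute with colimits. By \cite[Section 7]{Goo} and \cite{Aro}, the $n$-th derivative of $\susplus\Map(K,-)$ is $\mathrm D(K^n/\Delta)$, naturally in $K$. For $n=1$ this is $\mathrm D(K_+)$. The map $\susplus\Map(K,X)\to\mathrm D(K_+)\otimes\susplus X$ adjoint to evaluation induces
\[
\mathrm P_1\susplus\Map(K,X)\simeq\bS\times_{\mathrm D(K_+)}(\mathrm D(K_+)\otimes\susplus X).
\]
Indeed, the right-hand side is excisive, and by Freudenthal's theorem the comparison map is $(2c-\mathrm{const})$-connected for $c$-connected $X$. It remains to apply $\int_d$.
\end{proof}

\subsection{The case of surfaces}

We recall two classical facts. Poincar\'e pairs of dimension at most $2$ have the same classification as compact manifolds \cite{Wall,EM,EL}. For a connected compact manifold $\Sigma$ of dimension at most $2$, other than $S^2$ and $\mathbb{RP}^2$, the map $\mathrm{Diff}_\partial(\Sigma)\to\haut_\partial(\Sigma)$ is an equivalence. This is the Dehn--Nielsen--Baer theorem on $\pi_0$, together with \cite{Gra}; see also \cite[Section 3.1]{Pic}. In particular, the smooth and Poincar\'e categories agree for $d\leq1$.

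\begin{prop}\label{prop-two}
Let $n\geq2$ and $E_n=\mathrm D((S^2)^n/\Delta)$. Then
\[
\partial_nC_2^{\mathrm{SG}}\simeq\Sigma\cofib\big((E_n)_{h\mathrm{SO}(3)}\to(E_n)_{h\haut^+(S^2)}\big).
\]
This spectrum is rationally trivial, with lowest homotopy group $\bZ/2$ in degree $4-2n$. The spectrum $\partial_nC_2^{\mathrm G}$ is also non-zero.
\end{prop}

\begin{proof}
The spaces of connected smooth chains and connected Poincar\'e chains differ only in the chains with empty walls and total space $P=S^2$ or, in the unoriented case, $P=\mathbb{RP}^2$. Taking cofibres levelwise, we find that the map from the smooth spectrum to $C_2$ has cofibre
\[
\bigoplus_P\Sigma\cofib(F_P^{\mathrm{Diff}}\to F_P^{\haut}).
\]
In the oriented case this is Picot's pushout formula \cite[Theorem B]{Pic}. The higher derivatives of the smooth functor vanish by \cite{GMTW}, and $\mathrm{Diff}(S^2)\simeq\mathrm O(3)$. This proves the formula. It also shows that its analogue for $\mathrm O(3)\to\haut(S^2)$ is a summand of $\partial_nC_2^{\mathrm G}$.

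By duality, $H_j(E_n)\cong H_{j+2n}(\mathrm{Conf}_n(S^2))$. So the lowest homology group of $E_n$ is $\bZ$, in degree $-2n$. The fibre of $\mathrm{B(S)O}(3)\to\B\haut^{(+)}(S^2)$ is the universal cover of $\Omega^2S^3$ \cite{Han}. It is rationally trivial and simply connected, with $\pi_2=\bZ/2$. In both cases, the relative homotopy orbit spectral sequence shows that the cofibre is rationally trivial, with lowest homology group $\bZ/2$ in degree $3-2n$. We conclude by the Hurewicz theorem.
\end{proof}

\section{The best excisive approximation of $\B\Cob_d(-)$}\label{s3}

By Proposition~\ref{prop-der}, Theorem~\ref{thmA} reduces to an equivalence $\partial_1C_d\simeq\Sigma\Th(\nu_d)$. We first define the right-hand side.

\subsection{Spivak fibrations and the space of germs}\label{s31}

Let $\mathrm{PSp}$ be the category of pairs $(K,E)$, where $K$ is a space and $E\in\Sp^K$. A morphism consists of maps $f:K\to K'$ and $E\to f^*E'$, and it is \emph{cartesian} if the latter is an equivalence. This category is cocomplete, and the functors sending $(K,E)$ to $K$ and to $\colim_KE$ preserve colimits. If all morphisms in a diagram are cartesian, then so are the maps to its colimit, since $\Sp^{(-)}$ takes colimits to limits.

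Let $M$ be a Poincar\'e cobordism with boundary $i:\partial M\to M$. The object $Q_M=\cofib(i_!\bS\to\bS)$ of $\Sp^M$ is compact. So the relative cohomology functor which it corepresents has the form $\colim_M(\nu_M\otimes-)$, for a unique $\nu_M\in\Sp^M$. This is the Spivak fibration, a spherical fibration of rank $-d$; see \cite{Kle,BHKK}. In particular, $\Th(\nu_M)\simeq\mathrm D(M/\partial M)$.

Let $\mathrm{Tw}$ be the twisted arrow category of $\Cob_d(\star)$. Its objects are cobordisms, and its morphisms are the inclusions $M\to M_-\cup M\cup M_+$. Its space of $p$-simplices is $N_{2p+1}$.

\begin{lem}\label{lem-nu}
The assignment $M\mapsto(M,\nu_M)$ is a symmetric monoidal functor $\mathrm{Tw}\to\mathrm{PSp}$ which takes all morphisms to cartesian ones. On Thom spectra it induces the duals of the collapse maps.
\end{lem}

\begin{proof}
A $p$-simplex $W$ gives nested cobordisms $M^a=W_{p-a,p+1+a}$. For $a\leq b$, let $Q_{a,b}\in\Sp^{M^b}$ corepresent cohomology relative to $W_{p-b,p-a}\sqcup W_{p+1+a,p+1+b}$. This is a functor of the interval $[a,b]$. We have $Q_{a,a}=Q_{M^a}$, and by excision $Q_{a,b}$ is the pushforward of $Q_{a,a}$ along $\iota:M^a\to M^b$.

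We thus get maps $Q_{M^b}\to\iota_!Q_{M^a}$ with all their coherences: such a diagram is exactly a $p$-simplex of the fibration dual to the cocartesian fibration $\mathrm{PSp}\to\mathcal S$ \cite{BGN}. Passing to corepresented functors gives maps $\nu_{M^a}\to\iota^*\nu_{M^b}$, which represent extension by zero. Everything is compatible with disjoint unions.

Finally, $\nu_{M^a}\to\iota^*\nu_{M^b}$ is a map of spherical fibrations of the same rank. To find its degree over a component $V$, we extend the generator of the twisted group $H^d(V,\partial V)$ by zero and evaluate it on $[M^b]$. The result is $\pm1$, because $[M^b]$ restricts to a fundamental class of $V$.
\end{proof}

\begin{definition}\label{def-germ}
We set
\[
(\Germ_d,\nu_d):=\Big|[p]\mapsto\int_{W\in N_{2p+1}}(W_{p,p+1},\nu_{W_{p,p+1}})\Big|\in\mathrm{PSp}.
\]
\end{definition}

Concretely, a $p$-simplex of $\Germ_d$ is a connected chain of length $2p+1$ with a point in its middle cobordism. The simplicial operators are those of $\mathrm{Tw}$, followed by passing to the component of the point. By Lemma~\ref{lem-nu}, $\nu_d$ is a spherical fibration of rank $-d$. If we use $N_\bullet^P$ instead of $N_\bullet$, we obtain $(P_{h\haut(P)},\nu_P^{\haut})$. This defines the map $\Th(\nu_P^{\haut})\to\Th(\nu_d)$.

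\subsection{Proof of Theorem~\ref{thmA}}

\begin{proof}
Let $U_k=\int_{N_k}\mathrm D(|W|_+)$, so that $\partial_1C_d=|U_\bullet|$. Consider a chain $W$ indexed by the join $[p]*[q]=[p+1+q]$. Write $L=W_{0,p}$, $M=W_{p,p+1}$ and $R=W_{p+1,p+1+q}$. Since $|W|/(L\sqcup R)\simeq M/\partial M$, there is a fibre sequence of bisimplicial spectra
\begin{equation}\label{eq-fib}
\int_{N_{p+1+q}}\mathrm D(M/\partial M)\longrightarrow U_{p+1+q}\longrightarrow\int_{N_{p+1+q}}\mathrm D(L_+)\ \oplus\int_{N_{p+1+q}}\mathrm D(R_+).
\end{equation}
We may realize the first term by reversing the variable $[p]$ and restricting to the diagonal. This turns $N_{p+1+q}$ into the nerve of $\mathrm{Tw}$. By Lemma~\ref{lem-nu}, the result is $\Th(\nu_d)$.

Now fix $p$. The cosimplicial object $[q]\mapsto[p]*[q]$ under $[p]$ is split; the extra codegeneracy sends the first element of $[q]$ to the last element of $[p]$. Hence, in
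\[
U_{p+1+q}\longrightarrow\int_{N_{p+1+q}}\mathrm D(L_+)\longrightarrow U_p,
\]
both the second map and the composite become equivalences after realizing in $q$. The same argument applies to $R$, with $p$ and $q$ exchanged. So the second map of \eqref{eq-fib} realizes to a map $|U_\bullet|\to|U_\bullet|\oplus|U_\bullet|$, both of whose components are equivalences. Its fibre is $\Sigma^{-1}|U_\bullet|$. Therefore $\Th(\nu_d)\simeq\Sigma^{-1}\partial_1C_d$.
\end{proof}

This argument is natural for the inclusion $N_\bullet^P\subset N_\bullet$. Thus $\Th(\nu_P^{\haut})\to\Th(\nu_d)$ is the first derivative of \eqref{eq-FP}.

\section{Constructing a family of Poincar\'e complexes}\label{s4}

From now on, $d\geq3$ and $m=d-1$. In this section we construct a family of closed oriented $d$-dimensional Poincar\'e complexes over $B\times S^m$, where $B$ is either a point or $S^1\times S^2$. We use the standard properties of Whitehead products and the Hilton--Milnor theorem \cite[Chapters X and XI]{Whi}.

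\subsection{A punctured mapping torus}

If $B$ is a point, let $\varphi$ be the identity of $S^m$. If $B=S^1\times S^2$, choose generators $\varphi_i$ of $\pi_i\haut_*^+(S^2)\cong\pi_{i+2}(S^2)$ for $i=1,2$. For $\beta=(\beta_1,\beta_2)$, let $\varphi_\beta:S^m\to S^m$ be the $(m-2)$-fold suspension of $\varphi_1(\beta_1)\circ\varphi_2(\beta_2)$. The stable class of $\varphi$ is a unit $J\in\pi^0_s(B)$. It is $1$ in the first case, and in the second it is
\begin{equation}\label{eq-J}
J=(1+\eta x_1)(1+\eta^2x_2),
\end{equation}
where $x_i\in\pi_s^i(B)$ is the class of the projection to $S^i$.

Let $V$ be $S^m\times[0,1]$ with four open discs removed. Call the new boundary spheres $S_0,\dots,S_3$, and put the base point on $S_0$. Join it by arcs to the base points of the other five boundary spheres. Gluing the two ends of $V$ along $\varphi_\beta$ gives a family of oriented Poincar\'e pairs $(W_\beta,\partial)$, with $\partial=S_0\sqcup\dots\sqcup S_3$. As a family of based spaces it is trivial, with fibre
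\[
W=S^1_t\vee S^m_y\vee S^m_{z_1}\vee S^m_{z_2}\vee S^m_{z_3}.
\]
Here $t$ is the loop through the base points of the ends, $y$ is the sphere along which we glued, and $z_i$ is $S_i$. With suitable orientations, the remaining sphere $S_0$ is included by
\begin{equation}\label{eq-omega}
\omega=ty-y\circ\varphi+z_1+z_2+z_3,
\end{equation}
where $ty$ denotes the action of $\pi_1$.

Let $X_0=S^1_t\vee S^m_y\vee S^m_z$, and let $p:W\to X_0$ send each $z_i$ to $z$. This map has a section. Put $\Pi_j=\pi_j\Map(B,W)=[B_+\wedge S^j,W]$. The elements
\[
a=z_1-z_2,\qquad b=z_1-z_3
\]
lie in the kernel of $p_*$.

We look for a family $h$, parametrized by $B\times S^{m-1}$, of self-maps of $W_\beta$ under $\partial$ and over $X_0$, which is the identity on $B\times\{*\}$. We call such a family a \emph{deformation}. It automatically consists of equivalences.

The space of self-maps of $W$ under $\{*\}\sqcup S_1\sqcup S_2\sqcup S_3$ is $(\Omega W)^3\times\Omega W\times\Omega^mW$. The factors record the images of the three arcs, of $t$ and of $y$. A family of such self-maps is therefore given by \emph{data}
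\[
u_1,u_2,u_3,v\in\Pi_m,\qquad e\in\Pi_{2m-1}.
\]
Its \emph{variation} on a based sphere in $W$ is the difference from the constant family. The variations on $z_i$, $t$ and $y$ are $[u_i,z_i]$, $v$ and $e$. Here we have absorbed a universal sign in the identification $\pi_{m-1}\Omega^m\cong\pi_{2m-1}$.

For $x\in\pi_m(W)$, precomposition with $\varphi$ is a self-map of $\Map(B,\Omega^mW)$ which takes $x$ to $x\circ\varphi$. Translating both base points to zero, we obtain on $\pi_{m-1}$ an endomorphism $\varphi_x^\sharp$ of $\Pi_{2m-1}$. The action of $\Omega W$ on $\Omega^mW$ commutes with precomposition, so
\begin{equation}\label{eq-sharp}
\varphi_x^\sharp[u,x]=[u,x\circ\varphi].
\end{equation}
By \eqref{eq-omega}, the variation on $\omega$ is
\[
\Theta(u_1,u_2,u_3,v,e)=\sum_i[u_i,z_i]+[v,ty]+te-\varphi_y^\sharp e.
\]

\begin{lem}\label{lem-data}
Data which lie in $\ker p_*$ and satisfy $\Theta=0$ are realized by a deformation.
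\end{lem}

\begin{proof}
The space of self-maps under $\partial$ is the fibre over $\omega$ of the restriction map
\[
(\Omega W)^3\times\Omega W\times\Omega^mW\longrightarrow\Omega^mW.
\]
The same holds over $X_0$, and for spaces of sections over $B$. Since $p$ has a section, working over $X_0$ replaces the homotopy groups of source and target by the kernels of $p_*$. The claim follows from the long exact sequence.
\end{proof}

\subsection{Solving the equation}

A \emph{letter} is an element $t^jx$ with $j\in\bZ$ and $x\in\{y,z_1,a,b\}$. A \emph{word} of length $l$ is an iterated Whitehead product $[\dots[[c_1,c_2],c_3],\dots,c_l]$ of letters, where $c_1$ is some $t^ja$ or $t^jb$. Words lie in $\ker p_*$. Put
\[
f=ta,\qquad f'=(-1)^d\,(t^{-1}b)\circ\varphi .
\]
The \emph{basic data} are
\begin{equation}\label{eq-basic}
u_1=f+f',\quad u_2=-f',\quad u_3=-f,\quad v=0,\quad e=-[a,t^{-1}b].
\end{equation}
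A \emph{correction} is a set of data whose entries are sums of composites $w\circ\gamma$, where $w$ is a word of length at least $2$ and $\gamma$ is a $B$-family of maps between spheres.

\begin{prop}\label{prop-def}
If $d\geq4$ or $B$ is a point, the basic data are realized by a deformation. If $d=3$ and $B=S^1\times S^2$, this holds after adding a correction.
\end{prop}

\begin{proof}
For the basic data we have $\sum_i[u_i,z_i]=[f,b]+[f',a]$. The first term cancels $te=-[ta,b]$. By graded symmetry and \eqref{eq-sharp}, the second is
\[
(-1)^{d+m}[a,(t^{-1}b)\circ\varphi]=-\varphi^\sharp_{t^{-1}b}[a,t^{-1}b].
\]
Hence
\begin{equation}\label{eq-rem}
\Theta=(\varphi_y^\sharp-\varphi^\sharp_{t^{-1}b})[a,t^{-1}b].
\end{equation}
If $d\geq4$ or $B$ is a point, then $\varphi$ is a family of suspensions. Precomposition with it is then an $H$-map, so $\varphi_x^\sharp$ does not depend on $x$. Thus $\Theta=0$, and Lemma~\ref{lem-data} applies.

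Now let $m=2$ and $B=S^1\times S^2$. For $r\geq3$, let $K_r\subset\Pi_3$ be generated by the composites $w\circ\gamma$, where $w$ is a word of length $l\geq r$ and $\gamma\in[B_+\wedge S^3,S^{l+1}]$. We have $K_6=0$ for dimension reasons.

Every such $\gamma$ is a double suspension $\Sigma^2\gamma'$. Indeed, $B_+\wedge S^1\simeq S^1\vee S^2\vee S^3\vee S^4$, so only multiples of the identity, $\eta$ and $\eta^2$ occur, and these exist on $S^2$. In particular, $w\circ\gamma$ is additive in $w$. By the Jacobi identity, $K_r$ therefore also contains $w\circ\gamma$ when $w$ is any Whitehead monomial of length at least $r$ in the letters which involves a translate of $a$ or $b$.

Let $x$ be a letter, $w$ a word of length $l\geq2$, and $\gamma\in[B_+\wedge S^3,S^{l+1}]$. We claim that
\begin{equation}\label{eq-cong}
\varphi_x^\sharp(w\circ\gamma)\equiv w\circ(\gamma\circ\Sigma\varphi)\pmod{K_{l+1}},
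\end{equation}
where composition is fibrewise over $B$. By naturality along $(x,w)$, we may compute the left-hand side in $S^2\vee S^{l+1}$. Its projection to $S^2$ is zero, and its projection to $S^{l+1}$ is $\gamma\circ\Sigma\varphi$. By the Hilton--Milnor theorem, what remains is a sum of composites with basic products involving both spheres. These map into $K_{l+1}$, which proves the claim.

By \eqref{eq-cong}, the remainder \eqref{eq-rem} lies in $K_3$. Since $\Theta$ is additive and $K_6=0$, it suffices to show that each generator $w\circ\gamma$ of $K_r$ is, modulo $K_{r+1}$, the value of $\Theta$ on a correction. The correction with only $e=w\circ\gamma$ has
\[
\Theta\equiv(tw)\circ\gamma-w\circ(\gamma\circ\Sigma\varphi)\pmod{K_{r+1}}.
\]
Precomposition with $\Sigma\varphi$ is a bijection. So we may translate $w$ by any power of $t$, at the cost of changing $\gamma$. We may thus assume that $w=[w',x]$ with $x\in\{z_1,a,b,ty\}$. Then $w\circ\Sigma^2\gamma'=\pm[w'\circ\Sigma\gamma',x]$. This is the value of $\Theta$ on a correction in which $e=0$ and each of $u_1,u_2,u_3,v$ is $0$ or $\pm w'\circ\Sigma\gamma'$.
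\end{proof}

\begin{definition}
Let $h$ be a deformation as in Proposition~\ref{prop-def}. Let $E'\to B\times S^m$ be the family obtained from $W_\beta$ with clutching function $h$, and let $E''\to B\times S^m$ be the pullback of the family $W_\beta$. We set $E=E'\cup_\partial E''$.
\end{definition}

The fibres of $E$ are closed oriented Poincar\'e complexes, equivalent to the double of $W$. Since $h$ is a family over $X_0$, the map $p$ extends to a map $p:E\to X_0$.

\section{The free loop trace of the family}\label{s5}

\subsection{Recollections on the trace}

Let $A(Z)$ be the $K$-theory spectrum of the category $(\Sp^Z)^\omega$ of compact objects. The functor sending a finite space $q:K\to Z$ to $q_!\bS$ preserves finite colimits. So it induces a symmetric monoidal functor from $\Cob_d(Z)$ to the category of cospans in $(\Sp^Z)^\omega$. The latter is a $Q$-construction and deloops $K$-theory \cite{BR}. We obtain $\Sigma^{-1}C_d(Z)\to A(Z)$, which sends a family of closed complexes $q:P\to Z$ to the family of objects $q_!\bS$. This is the analogue of the map of \cite{BM,RS}. Composing with the topological Dennis trace gives a natural map
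\[
\tr:\Sigma^{-1}C_d(Z)\longrightarrow A(Z)\longrightarrow\THH((\Sp^Z)^\omega)\simeq\susplus LZ.
\]

We use the following standard facts \cite{Wald,BHM}. The composite $\susplus Z\to A(Z)\to\susplus LZ$ is the inclusion of the constant loops. The Dennis trace is equivariant for the trivial circle action on $A(Z)$ and the rotation of loops. If $Z$ is connected and $R=\bS[\Omega Z]$, then $(\Sp^Z)^\omega$ is the category of perfect $R$-modules, and $R\to\THH(R)$ is the inclusion of the based loops.

Let $\delta:\Sigma\susplus LZ\to\susplus LZ$ be the action of the reduced class $\bS^1\to\susplus S^1$. By equivariance, $\delta\circ\tr=0$. We write $\equiv$ for equality of maps to $\susplus LZ$ up to a map which factors through the based loops. For a spectrum $F$, we write $F^B$ for the spectrum of maps $B_+\to F$.

\begin{lem}\label{lem-clutch}
Let $N$ be a finite sum of shifts of $R=\bS[\Omega Z]$, and let $\Phi\in\pi_{m-1}(\mathrm{End}_R(N)^B)$. Consider the family of modules over $B\times S^m$ with clutching function $1+\Phi$. On the stable summand $B_+\wedge S^m$, its Dennis trace is $\equiv\pm\delta(\mathrm{Tr}\,\Phi)$, where $\mathrm{Tr}\,\Phi\in\pi_{m-1}(R^B)$ is the graded matrix trace.
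\end{lem}

\begin{proof}
The ring $T=\bS[\Omega S^m]$ is free on a class $\bar x$ of degree $m-1$. The tautological family of $T$-modules over $S^m$ has clutching function $1+\bar x$, and its trace is the class $c\in\pi_m^s(LS^m)$ of the constant loops. The cofibre of $\Omega S^m\to LS^m$ is $\Sigma^m(\Omega S^m)_+$. As $m\geq2$, its $m$-th stable homotopy group is $\bZ$, detected by evaluation in $S^m$. Both $c$ and $\delta\bar x$ evaluate to generators. Hence $c\equiv\pm\delta\bar x$.

The ring map $T\to\mathrm{End}_R(N)^B$ with $\bar x\mapsto\Phi$ defines a $B$-family of exact functors from perfect $T$-modules to perfect $R$-modules. It takes the tautological family to the given one. The induced map $B_+\wedge\THH(T)\to\THH(R)$ commutes with $\delta$. On $B_+\wedge T$, it is the map to $\mathrm{End}_R(N)$, followed by the matrix trace and by $R\to\THH(R)$. Applying it to $c\equiv\pm\delta\bar x$ proves the lemma.
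\end{proof}

\subsection{The computation}

A map $q:E\to Z$ gives a map $\susplus(B\times S^m)\to\Sigma^{-1}C_d(Z)$, by \eqref{eq-FP}. We restrict it to the stable summand complementary to $\susplus B$, and obtain
\[
[E,q]:\sus(B_+\wedge S^m)\longrightarrow\Sigma^{-1}C_d(Z).
\]
Let $Z$ be connected, and let $g=(g_\beta)$ be a $B$-family of based maps $X_0\to Z$. We say that $q$ is \emph{adapted to $g$} if its restriction to $E''$ is pulled back from $B$, and its restriction to the part of $E'$ over $B\times\{*\}$ is $g_\beta\circ p$.

For a homotopy class $x$ of degree $j\geq2$, we write $\bar x$ for the class of degree $j-1$ which it defines in the spherical group ring of the loop space. Let $R_0=\bS[\Omega X_0]$, and let $\mathfrak a\subset\pi_*(R_0^B)$ be the two-sided ideal generated by $\bar y$ and $\bar z$.

\begin{prop}\label{prop-trace}
If $q$ is adapted to $g$, then $\tr[E,q]\equiv\pm g_*\delta(\rho)$, where
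\[
\rho=\bar z\,\big(t+(-1)^dJt^{-1}\big)+\rho',\qquad\rho'\in\mathfrak a^2.
\]
If $d\geq4$ or $B$ is a point, then $\rho'=0$.
\end{prop}

\begin{proof}
We filter the family of modules $q_!\bS$ using $\{*\}\subset E'\subset E$. The first and last quotients are pulled back from $B$. By additivity, only the middle quotient contributes.

Let $I$ be the augmentation ideal of $\bS[\Omega W]$. As a left module it is free on $t-1$, $\bar y$ and the $\bar z_i$. Over $B\times\{*\}$, the middle quotient is $\Sigma\,\bS[\Omega Z]\otimes_{\bS[\Omega W]}I$, and this basis trivializes it as a family over $B$. For $u\in\Pi_j$ with $j\geq2$, let
\[
\nabla u\in\pi_{j-1}\big((R_0\otimes_{\bS[\Omega W]}I)^B\big)
\]
be the image of $\bar u$. This is the Fox derivative of $u$.

Let $1+\Phi$ be the clutching function of the middle quotient. Let $x$ be a wedge summand of $W$. As a family of based maps over $Z$, $h\circ x$ is the pinch sum of $x$ with a family of maps into the fibre of $W\to Z$. That family lifts the variation on $x$. Reduced chains take wedges to sums. So $\Phi$ sends the basis element of $x$ to $\pm g_*\nabla$ of the variation on $x$, with a sign depending only on the dimension of $x$. It remains to compute $\nabla[u_i,z_i]$, $\nabla v$ and $\nabla e$.

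For $u\in\ker p_*$, we have
\begin{equation}\label{eq-fox}
\nabla(tu)=t\,\nabla u,\qquad\nabla[u,x]=\pm p_*(\bar x)\,\nabla u,\qquad\nabla(u\circ\gamma)=\nabla u\cdot\gamma.
\end{equation}
The sign depends only on the degrees, and $\gamma$ acts through its stable class. The first two rules follow from
\[
\overline{tu}=t\bar u+t\bar u(t^{-1}-1),\qquad\overline{[u,x]}=\pm\bar x\bar u\pm\bar u\bar x,\qquad p_*(\bar u)=0.
\]
For the third, $u$ lifts to the fibre of $p$, and there $\nabla$ factors through the stable Hurewicz map.

By \eqref{eq-fox}, $\nabla v$ and $\nabla e$ lie in the span of $\nabla a$ and $\nabla b$. So the diagonal entries of $\Phi$ at $t$ and $y$ vanish. Moreover, $\nabla[u_i,z_i]=\pm\bar z\,\nabla u_i$, with the same sign for all $i$. For the basic data \eqref{eq-basic}, we have
\[
\nabla f=t(\nabla z_1-\nabla z_2),\qquad\nabla f'=(-1)^dJt^{-1}(\nabla z_1-\nabla z_3).
\]
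The coefficient of $\nabla z_i$ in $\nabla u_i$ is thus $t+(-1)^dJt^{-1}$ for $i=1$, and zero for $i=2,3$. By \eqref{eq-fox}, a correction changes these coefficients by elements of $\mathfrak a$. We conclude by Lemma~\ref{lem-clutch}.
\end{proof}

\section{Non-vanishing results}\label{s6}

\subsection{Proof of Theorem~\ref{thmB}}

We detect the $n$-th derivative by a stable form of Chen's iterated integrals. Let $n\geq2$, let $X_1,\dots,X_n$ be based spaces, and let $p_i:X_1\vee\dots\vee X_n\to X_i$ be the projections. To a free loop $\gamma$ in the wedge we associate the map
\[
(0\leq s_2\leq\dots\leq s_n\leq1)\longmapsto p_1\gamma(0)\wedge p_2\gamma(s_2)\wedge\dots\wedge p_n\gamma(s_n).
\]
On the boundary of the simplex, two different projections are evaluated at the same point, so the value is the base point. We obtain a natural map
\[
I_n:\susplus L(X_1\vee\dots\vee X_n)\longrightarrow\Sigma^{1-n}\sus(X_1\wedge\dots\wedge X_n),
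\]
which vanishes on based loops.

The target is reduced and excisive in each variable. So $I_n\circ\tr$ factors through the multilinearized $n$-th cross effect of $\Sigma^{-1}C_d$. By \cite[Section 6]{Goo}, this is $\Sigma^{-1}\partial_nC_d\otimes\sus(X_1\wedge\dots\wedge X_n)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first derivative is a Thom spectrum over a non-empty space, so it is non-zero. The case $d=2$ is Proposition~\ref{prop-two}. We may assume that $d\geq3$ and $n\geq2$.

Take $X_1=S^m$ and $X_i=S^1_{t_i}$ for $i\geq2$, and let $Z$ be their wedge. Let $g:X_0\to Z$ collapse $y$, send $z$ to $X_1$, and send $t$ to $t_2\cdots t_n$. The map $gp:E\to Z$ is adapted to $g$. By the above, $I_n\tr[E,gp]$ factors as
\begin{equation}\label{eq-retract}
\sus(B_+\wedge S^m)\longrightarrow\Sigma^{m+n-2}\partial_nC_d\longrightarrow\bS^m.
\end{equation}

Let $w$ be an element of the free group on the $t_i$. We compute the degree of $I_n\delta(\bar zw):\bS^m\to\bS^m$ by counting the preimages of a generic point of $X_1\wedge\dots\wedge X_n$. The first coordinate determines the angle of rotation and the parameter of $\bar z$. The other coordinates select occurrences of $t_2^{\pm1},\dots,t_n^{\pm1}$ in $w$, in this order. Each selection counts with the product of its exponents. Let $\mu(w)$ be the resulting integer; the degree is $\mu(w)$ up to a sign independent of $w$. We have
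\[
\mu(t_2\cdots t_n)=1,\qquad\mu(t_n^{-1}\cdots t_2^{-1})=\begin{cases}-1&n=2,\\0&n\geq3.\end{cases}
\]

Let $n=2$. We take $B$ to be a point if $d$ is odd, and $S^1\times S^2$ if $d$ is even. In both cases $\rho'=0$. By Proposition~\ref{prop-trace}, the composite \eqref{eq-retract} is
\[
\pm(1-(-1)^dJ)\in\pi_s^0(B).
\]
For odd $d$, this is $\pm2$. For even $d$, it restricts to $\eta x_1\neq0$ on $S^1$, by \eqref{eq-J}. Thus $\partial_2C_d\neq0$.

Let $n\geq3$, and take $B$ to be a point. Then \eqref{eq-retract} has degree $\pm1$. More generally, we may use any ordering of $t_2,\dots,t_n$ in the definition of $g$, and any other in the definition of $I_n$. The degree is $\pm1$ if the two orderings are equal or opposite, and zero otherwise. Choose one ordering from each of the $(n-1)!/2$ opposite pairs. The resulting matrix of degrees is diagonal with entries $\pm1$. This gives the required retraction.
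\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Let $Y=\mathrm{BGL}_1\bS=\lop\Sigma\gl$. Let $\sigma:\susplus LY\to\gl$ be the desuspension of
\[
\Sigma\susplus LY\xrightarrow{\ \delta\ }\susplus LY\xrightarrow{\ \mathrm{ev}\ }\susplus Y\longrightarrow\Sigma\gl.
\]
It vanishes on constant loops. On based loops it is, up to sign, the identification $\Omega Y=\mathrm{GL}_1\bS$.

By Lemma~\ref{lem-nu}, the total space of every chain has a natural map $\nu$ to $Y$, which classifies the $d$-fold suspension of its Spivak fibration. This gives a natural map $C_d(X)\to C_d(X\times Y)$. We define
\[
\Lambda_X:\Sigma^{-1}C_d(X)\longrightarrow\Sigma^{-1}C_d(X\times Y)\xrightarrow{\ \tr\ }\susplus LX\otimes\susplus LY\xrightarrow{\ \mathrm{ev}\otimes\sigma\ }\susplus X\otimes\gl.
\]
The target is excisive and vanishes at $X=\emptyset$. So $\Lambda$ factors through the cofibre of $\Sigma^{-1}\mathrm P_1C_d(\emptyset)\to\Sigma^{-1}\mathrm P_1C_d(X)$. By Proposition~\ref{prop-der} and Theorem~\ref{thmA}, this cofibre is $\susplus X\otimes\Th(\nu_d)$. Hence
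\begin{equation}\label{eq-lambda}
\Lambda_X\simeq(\mathrm{id}\otimes\lambda)\circ\alpha(X)
\end{equation}
for a map $\lambda:\Th(\nu_d)\to\gl$.

We need one observation on spheres. For $r\geq1$ and $x\in S^r$, the composite
\begin{equation}\label{eq-sphere}
(\nu_{S^r})_x\longrightarrow\Th(\nu_{S^r})\simeq\mathrm D(S^r_+)\longrightarrow\cofib(\bS\to\mathrm D(S^r_+))
\end{equation}
is an equivalence, because the first map is the inclusion of the bottom cell. It is natural for self-equivalences of $S^r$, and its target does not depend on $x$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
We begin with the two vanishing statements. For $X=\star$, the map $\Lambda_\star$ factors through $\delta\circ\tr=0$. By \eqref{eq-lambda}, we get $\lambda\circ\alpha(\star)=0$.

By \eqref{eq-sphere}, the map $\nu:S^d\to Y$ is $\haut(S^d)$-equivariantly constant. Hence $\sigma\circ L\nu$ is equivariantly null. The trace of a map $S^d\to X\times Y$ is the image of the trace of the identity, which lies in $\susplus LS^d$. So the restriction of $\Lambda_X$ to $F_{S^d}^{\haut}(X)$ is null, naturally in $X$. Passing to derivatives, we see that $\lambda$ vanishes on $\Th(\nu_{S^d}^{\haut})$.

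It remains to show that $\lambda$ hits $\eta^3$. Let $B=S^1\times S^2$. Let $p_z:X_0\to S^m$ and $p_t:X_0\to S^1$ be the projections. We will compute $\Lambda_{S^m}[E,p_zp]$, projected to $\sus S^m\otimes\gl$. This is an element $\kappa\in(\gl)^0(B)$, and it lies in the image of $\lambda$ by \eqref{eq-lambda}.

We first determine the Spivak fibration of the family $W_\beta$. It is trivial on the constant family $V$, hence on the spheres $y$ and $z_i$. Its holonomy along $t$ is the action of $\varphi_\beta$ on the fibre of $\nu_{S^m}$ at the base point. By \eqref{eq-sphere}, this is $J^{\pm1}$. Let $j\in(\gl)^0(B)$ be the class of the holonomy, and let $j_\beta:S^1\to Y$ be the corresponding loops. We write $\{x\}\in\pi_i\gl$ for the element corresponding to $x\in\pi_i\bS$, $i>0$. By \eqref{eq-J},
\[
j=\{\eta\}x_1+\{\eta^2\}x_2,\qquad 2j=0.
\]
On $E''$, the Spivak fibration is pulled back from $B$. Therefore $(p_zp,\nu):E\to S^m\times Y$ is adapted to the family $g_\beta=(p_z,j_\beta p_t)$.

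The reduced map $\mathrm{ev}\otimes\sigma$ vanishes on based loops, so Proposition~\ref{prop-trace} applies. For a free loop $\gamma$ in $X_0$, the loop $p_t\gamma$ is based whenever $p_z\gamma(0)$ is not the base point. Consequently, $(\mathrm{ev}\otimes\sigma)\circ g_*$ is the composite of
\[
\ell:\susplus LX_0\longrightarrow\sus(S^m\wedge\bZ_+),\qquad\gamma\longmapsto(p_z\gamma(0),\deg p_t\gamma),
\]
with the map which sends $k\in\bZ$ to $kj$.

By concatenation of loops, the restriction of $\ell\circ\delta$ to $R_0$ is a derivation with respect to the ring map $R_0\to\bS[\bZ]$. This ring map kills $\mathfrak a$, so $\ell\delta$ kills $\mathfrak a^2$. Up to a fixed sign, $\ell\delta(\bar zt^k)$ is the inclusion of the sphere indexed by $k$. Using $2j=0$ and $x_1^2=x_2^2=0$, we obtain
\[
\kappa=\pm\big(1-(-1)^dJ\big)\cdot j=\big(\eta\cdot\{\eta^2\}+\eta^2\cdot\{\eta\}\big)x_1x_2.
\]

Multiplication by $\eta$ on $\pi_2\gl$ is precomposition with the Hopf map $S^3\to S^2$. It only depends on the underlying space, so $\eta\cdot\{\eta^2\}=\{\eta^3\}$. On the other hand, $\{\eta\}\in\pi_2(Y)$ comes from $\mathrm{BSO}(2)$, and $\pi_3\mathrm{BSO}(2)=0$. So $\eta\cdot\{\eta\}=0$. We conclude that $\kappa=\{\eta^3\}x_1x_2$.

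The top cell of $B$ splits off stably. Hence $\{\eta^3\}$, which is the element of order $2$ in $\pi_3\gl\cong\bZ/24$, lies in the image of $\pi_3(\lambda)$.
\end{proof}

\end{document}
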